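# Singularities of linear sections of determinantal varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize, in characteristic zero, the linear sections of a generic determinantal variety that have the expected codimension and rational singularities. The criterion is a log canonical threshold on the orthogonal section, and it holds for minors of every size. In the setting of Eisenbud's resiliency theorem, we find the exact range in which normality holds and show that rational singularities are also resilient. We answer two questions of Conca, Mostafazadehfard, Singh and Varbaro: all Hankel determinantal rings are strongly F-regular in positive characteristic, but in characteristic zero most are not pure subrings of regular rings. Finally, we prove F-rationality for all 1-generic matrices that come from multiplying sections of line bundles.

## 1. Introduction

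We work over an algebraically closed field $\mathbb F$. Let $W,V$ be vector spaces of dimensions $m\le n$, and let $H=(W\otimes V)^*$ be the space of $m\times n$ matrices. Fix $1\le k<m$ and put $c=m-k$.

For a linear subspace $M\subseteq H$, let $M_k\subseteq M$ be the scheme defined by the $(k+1)$-minors. Its *expected codimension* is $c(n-k)$. Put $K=M^\perp\subseteq W\otimes V$. Following Eisenbud, $M$ is *$c$-generic* if $K$ contains no nonzero tensor of rank at most $c$.

### Previous results

Suppose $M$ has codimension $s$ in a $c$-generic space. Eisenbud's resiliency theorem [E] says that $M_k$ has the expected codimension if $s\le k$, and is integral if $s\le k-1$. He also made a normality conjecture [E, p. 553]. Chau and Kummini [CK] gave a partial answer: for $c=1$ and $s=0$, the variety $M_k$ has rational singularities in every characteristic. The method and the square case go back to Kempf [K]. Bath and Mustață [BM] proved that a complex determinantal *hypersurface* has rational singularities if and only if its incidence scheme has the expected codimension and rational singularities.

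Conca, Mostafazadehfard, Singh and Varbaro [CMSV] studied the ring defined by the maximal minors of an $m\times n$ Hankel matrix of indeterminates. In characteristic $p$ they showed that it is F-pure, and F-rational if $p\ge m$. They asked whether it is always a pure subring of a polynomial ring (Question 2.4) and whether it is always F-regular (Question 4.8). Singh and Zade [SZ] proved F-regularity for $m=n$ and left the general case open.

### New results

Let $G$ be the Grassmannian of $c$-planes $\Lambda\subseteq W$, and put
$$P=\{(\Lambda,[\kappa]) : 0\ne\kappa\in\Lambda\otimes V\}.$$
Let $\Sigma\subseteq P$ be the scheme-theoretic preimage of $\mathbb PK\subseteq\mathbb P(W\otimes V)$. For maximal minors, $P=\mathbb P^{m-1}\times\mathbb P^{n-1}$ and $\Sigma$ is the scheme of generalized zero entries of the matrix. In general, $M$ is $c$-generic exactly when $\Sigma$ is empty, and then we set $\operatorname{lct}(P,\Sigma)=\infty$.

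**Theorem A.** *In characteristic zero, the following are equivalent for every $M$ and $k$:*

*(i) $M_k$ has the expected codimension and rational singularities;*

*(ii) $\operatorname{lct}(P,\Sigma)>cn$.*

**Theorem B.** *Let $M$ be any subspace of codimension $s$ in a $c$-generic space.*

1. *In every characteristic, $M_k$ has a rational resolution if $s=0$.*
2. *In every characteristic, $M_k$ is normal if $s\le k-2$, or if $c\ge2$ and $s\le k-1$. These bounds are optimal for all $n\ge m>k\ge2$.*
3. *In characteristic zero, $M_k$ has rational singularities if*
$$s^k\binom{n+k-1}{k}<k^k.$$
*For $c=1$ this conclusion can fail when $s=\lceil k(k+1)/n\rceil$.*

Part 2 settles the normality problem in the setting of the resiliency theorem. The inequality in part 3 holds for $s\le k^2/(e(n+k))$, where $e=2.718\ldots$. So for maximal minors the order $k^2/n$ is the correct one. For the determinant of a square matrix, the inequality holds for $s\le k/4$.

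**Theorem C.** *Let $R$ be the ring defined by the maximal minors of an $m\times n$ Hankel matrix of indeterminates.*

1. *In every positive characteristic, $R$ is strongly F-regular.*
2. *In characteristic zero, if $m\ge3$ and $n\ge m+2$, then $R$ is not a pure subring of any regular ring.*

The rings in part 2 are therefore not invariant rings of reductive groups acting on smooth affine varieties, unlike generic, symmetric and Pfaffian determinantal rings.

Let $a_1,\dots,a_m$ and $b_1,\dots,b_n$ be two linearly independent families of rational functions on a variety. Let $U$ be a finite-dimensional space of rational functions containing their products. We call $(a_ib_j)$, viewed as a matrix of linear forms in $\operatorname{Sym}U$, a *multiplication matrix*. It is 1-generic.

**Theorem D.** *In characteristic $p>0$, the maximal minors of a 1-generic $m\times n$ matrix define an F-rational ring in each of these cases:*

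1. *the matrix is a multiplication matrix;*
2. *$n-m\ge(p-2)\lfloor (m-1)/2\rfloor$, which always holds for $p=2$.*

*Moreover, for every smooth projective curve of genus $g$ and every $1\le d<g$, the Brill–Noether locus $W_d$ is F-rational.*

For $d=g-1$, the last assertion follows from the theorem of Hacon and Patakfalvi on theta divisors [HP].

We do not decide F-rationality for arbitrary 1-generic matrices in odd characteristic, nor the pure subring question for Hankel matrices with $n\le m+1$.

## 2. The incidence scheme

The characteristic is arbitrary in this section. Let $\mathcal S$ be the tautological subbundle on $G$, and put
$$\mathcal B=\mathcal S\otimes V,\qquad b=\operatorname{rk}\mathcal B=cn,\qquad A=G\times M.$$
Thus $\dim G=ck$ and $\dim P=ck+b-1$. The incidence scheme
$$Z=\{(\Lambda,x)\in A: x(\Lambda,V)=0\}$$
is the zero scheme of a section of $\mathcal B^*$. Let $\mathcal K$ be the Koszul complex of this section. The projection $\pi:A\to M$ maps $Z$ onto $M_k$, isomorphically over $M_k\setminus M_{k-1}$.

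Put $K_\Lambda=K\cap(\Lambda\otimes V)$. The fibre of $Z$ over $\Lambda$ is a linear subspace of $M$ of codimension $b-\dim K_\Lambda$. In particular $Z$ is connected. Let $\Delta\subseteq G$ be the image of $\Sigma$, that is, the locus where $K_\Lambda\neq0$. Over $G\setminus\Delta$ the scheme $Z$ is a vector bundle.

**Lemma 2.1.** *If $M_k$ has the expected codimension, then it is Cohen–Macaulay and $R\pi_*\mathcal K=\mathcal O_{M_k}$. If $Z$ has codimension $b$ in $A$, then $M_k$ has the expected codimension and $R\pi_*\mathcal O_Z=\mathcal O_{M_k}$.*

*Proof.* For $M=H$ this is classical in every characteristic: $Z\to H_k$ is the restriction, over an open set, of a projection between Schubert varieties [BK, §§3.3–3.4]. Base change then gives, for any $M$,
$$R\pi_*\mathcal K=\mathcal O_{H_k}\otimes^L_{\mathcal O_H}\mathcal O_M.$$
If $M_k$ has the expected codimension, the equations of $M$ form a regular sequence on the Cohen–Macaulay variety $H_k$. This proves the first assertion.

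If $Z$ has codimension $b$, then $\mathcal K$ resolves $\mathcal O_Z$ and $\dim M_k\le\dim Z=\dim M-c(n-k)$. The reverse inequality always holds. ∎

Put $T_l=\mathbb F[t]/(t^l)$. For a scheme $Y$, let $J_lY$ be the scheme of maps $\operatorname{Spec}T_l\to Y$, so that $J_1Y=Y$. Let $Z_l^\Delta\subseteq J_lZ$ be the set of jets whose base point lies over $\Delta$. The empty set has codimension $\infty$.

**Lemma 2.2.** *For every $l\ge1$,*
$$\operatorname{codim}(Z_l^\Delta,J_lA)-lb=\min_{1\le j\le l}\bigl(\operatorname{codim}(J_j\Sigma,J_jP)-jb\bigr).$$

The proof compares the kernels of a matrix and its transpose. The same double count underlies the symmetry of geometric rank [KMZ] and Rossmann's duality for average sizes of kernels [R].

*Proof.* A jet $\gamma\in J_lG$ gives a map of free $T_l$-modules $\beta_\gamma:\gamma^*\mathcal B\to M^*\otimes T_l$. The fibre of $J_lZ$ over $\gamma$ is the kernel of its transpose. By Smith normal form, this fibre has codimension $lb-\dim_{\mathbb F}\ker\beta_\gamma$ in $M\otimes T_l$. Also $\ker\beta_\gamma\neq0$ exactly when $\gamma(0)\in\Delta$. Put
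$$N=\{(\gamma,\kappa):0\ne\kappa\in\ker\beta_\gamma\}.$$
Stratifying by $\dim\ker\beta_\gamma$ shows that the left side of the formula equals $l\dim G-\dim N$.

Split $N$ into pieces $N_j$, for $1\le j\le l$, on which $\kappa=t^{l-j}\kappa'$ with $\kappa'$ defined modulo $t^j$ and $\kappa'(0)\neq0$. On $N_j$, the equation $\beta_\gamma\kappa=0$ says that $(\gamma\bmod t^j,[\kappa'])\in J_j\Sigma$. Choosing $\kappa'$ in its class adds $j$ dimensions, and lifting $\gamma$ adds $(l-j)\dim G$. Hence
$$l\dim G-\dim N_j=j(\dim G-1)-\dim J_j\Sigma=\operatorname{codim}(J_j\Sigma,J_jP)-jb.\qquad∎$$

## 3. Proof of Theorem A

We use two theorems of Mustață.

- An integral local complete intersection has rational singularities if and only if all its jet schemes are irreducible [Mu1].
- We have $\operatorname{lct}(P,\Sigma)=\min_j\operatorname{codim}(J_j\Sigma,J_jP)/j$, and the minimum is attained [Mu2].

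We show that (i) and (ii) are each equivalent to:

*(iii) $Z$ is integral of codimension $b$ and has rational singularities.*

By Lemma 2.2, condition (ii) is equivalent to
$$\operatorname{codim}(Z_l^\Delta,J_lA)>lb\quad\text{for all }l.\tag{3.1}$$

**(ii) ⇒ (iii).** Every component of $J_lZ$ has codimension at most $lb$ in $J_lA$. By (3.1), none lies in $Z_l^\Delta$. The complement of $Z_l^\Delta$ is the jet scheme of a vector bundle over $G\setminus\Delta$. So $J_lZ$ is irreducible of codimension $lb$. In particular $Z$ is an irreducible, generically smooth local complete intersection, hence integral. Mustață's first theorem gives (iii).

**(iii) ⇒ (ii).** Since $Z$ has codimension $b$, we have $\Delta\ne G$. Each $J_lZ$ is irreducible of codimension $lb$, and $Z_l^\Delta$ is a proper closed subset. This is (3.1).

**(iii) ⇒ (i).** By Lemma 2.1, $M_k$ has the expected codimension and $R\pi_*\mathcal O_Z=\mathcal O_{M_k}$. Hence $M_k$ is integral. Since the dimensions agree, $Z\to M_k$ is birational. Composing with a resolution of $Z$ gives (i).

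**(i) ⇒ (iii).** The scheme $X=M_k$ is a normal cone, hence integral. Its equations vanish to order at least two along $M_{k-1}$, so its smooth locus avoids $M_{k-1}$. Thus $Z$ has a reduced irreducible component $Z_0$ that is birational to $X$ and has codimension $b$ in $A$. Let $\rho:\widetilde Z\to Z_0\subseteq A$ be a resolution, and consider
$$\alpha:\mathcal K\to\mathcal O_Z\to R\rho_*\mathcal O_{\widetilde Z}.$$
By Lemma 2.1 and (i), $R\pi_*\alpha$ is an isomorphism.

Apply $R\mathcal Hom(-,\omega_A[b])$. By Grothendieck duality, Grauert–Riemenschneider vanishing and self-duality of the Koszul complex, we obtain
$$\theta:\rho_*\omega_{\widetilde Z}\to\mathcal K\otimes\mathcal L,\qquad \mathcal L=\omega_A\otimes\det\mathcal B^*=\mathcal O_G(n-m).$$
By duality, $R\pi_*\theta$ is an isomorphism.

The degree-zero term of $\mathcal K$ is $\mathcal O_A$. So every section of $\mathcal L$ defines a class in $\mathbb H^0(A,\mathcal K\otimes\mathcal L)$, and this class comes from $H^0(\widetilde Z,\omega_{\widetilde Z})$. Since $n\ge m$, the bundle $\mathcal L$ is globally generated. Therefore
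$$\mathcal H^0(\theta):\rho_*\omega_{\widetilde Z}\to\mathcal O_Z\otimes\mathcal L$$
is surjective.

Its source is a torsion-free $\mathcal O_{Z_0}$-module of rank one. Hence $Z=Z_0$ as schemes, and $\mathcal H^0(\theta)$ is an isomorphism. Now $\mathcal K$ resolves $\mathcal O_Z$, so $\theta$ is an isomorphism. Dualizing back gives $\mathcal O_Z\cong R\rho_*\mathcal O_{\widetilde Z}$, which proves (iii). ∎

## 4. Proof of Theorem B

Let $M\subseteq M'$ have codimension $s$, with $M'$ $c$-generic. Put $K'=M'^\perp$, which has codimension $s$ in $K$. The incidence scheme $Z'$ of $M'$ is a vector bundle over $G$.

If $s=0$, Lemma 2.1 shows that $Z\to M_k$ is a resolution with $R\pi_*\mathcal O_Z=\mathcal O_{M_k}$ and that $M_k$ is Cohen–Macaulay. Duality gives $R^i\pi_*\omega_Z=0$ for $i>0$. This proves part 1. From now on $s\ge1$.

### 4.1. Normality

We start with a dimension count in the spirit of [E]. The locus of tensors of rank at most $c$ in $\mathbb PK$ misses $\mathbb PK'$, so it has dimension at most $s-1$. The fibre of $\Sigma$ over a tensor of rank $j$ is a Grassmannian of dimension $(c-j)k$. Thus
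$$\dim\Sigma\le s-1+(c-1)k,\qquad\text{that is,}\qquad \operatorname{codim}(\Sigma,P)\ge b+k-s.$$
Lemma 2.2 with $l=1$ now gives:

**(4.1)** *If $s\le k$, then $Z$ is a local complete intersection of pure codimension $s$ in $Z'$, and its singular locus has codimension at least $k-s$.*

If $Z$ is also regular in codimension one, then it is normal and connected. By Lemma 2.1, $\Gamma(M_k,\mathcal O)=\Gamma(Z,\mathcal O)$ is then a normal domain. This proves normality for $s\le k-2$.

Now let $c\ge2$ and $s\le k-1$. We show again that $Z$ is regular in codimension one.

First consider those $\Lambda$ for which $K_\Lambda$ contains a tensor of rank at least two. Such tensors are then dense in $K_\Lambda$. So the part of $\Sigma$ over these $\Lambda$ has dimension at most $s-1+(c-2)k$. The part of $Z$ over them therefore has dimension at most $\dim M-b+s+(c-2)k$. Its codimension in $Z$ is at least $2k-s\ge2$.

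Let $(\Lambda,x)$ be any other singular point of $Z$. The differential of the defining section,
$$M\oplus\operatorname{Hom}(\Lambda,W/\Lambda)\to(\Lambda\otimes V)^*,$$
is not surjective there. A nonzero $\kappa$ annihilating its image lies in $K_\Lambda$, so $\kappa=y\otimes z$. Annihilating the image of the second summand means that $x(W,z)=0$. Thus $(\Lambda,x)$ lies in
$$\Theta_\kappa=\{(\Lambda,x)\in Z': y\in\Lambda,\ x(W,z)=0\}.$$

We claim that $\Theta_\kappa$ has codimension at least $2k$ in $Z'$. The condition $y\in\Lambda$ has codimension $k$. It defines the incidence scheme, for the same $k$, of
$$\overline{M'}=\{x\in M':x(y,V)=0\}\subseteq\bigl((W/\mathbb Fy)\otimes V\bigr)^*.$$
The annihilator of $\overline{M'}$ is the image of $K'$. Reducing modulo $y$ lowers rank by at most one, so $\overline{M'}$ is $(c-1)$-generic. As $c-1\ge1$, the $m-1$ linear conditions $x(W/\mathbb Fy,z)=0$ are independent on $\overline{M'}$. By (4.1), any $k$ of them cut its incidence scheme in codimension $k$. This proves the claim.

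The class $[\kappa]$ varies in dimension at most $s-1$. So these singular points have codimension at least $2k-(s-1)-s\ge3$ in $Z$. This proves normality in part 2. Optimality is shown in §4.3.

### 4.2. Rational singularities

We use the following facts about local log canonical thresholds on smooth varieties.

- Restricting to a smooth subvariety does not increase the threshold [Mu2].
- We have $\operatorname{lct}(\mathfrak a+\mathfrak b)\le\operatorname{lct}\mathfrak a+\operatorname{lct}\mathfrak b$, with equality for ideals in disjoint sets of variables [Mu2].
- In dimension $k$, an ideal of finite colength and multiplicity $\mu$ has threshold at least $k\mu^{-1/k}$ [dFEM].

Fix $\xi=(\Lambda,[\kappa])\in\Sigma$. Choose a hyperplane $\Lambda_0\subset\Lambda$ with $\kappa\notin\Lambda_0\otimes V$. Let $P_0\subseteq P$ be the smooth subvariety lying over the $c$-planes that contain $\Lambda_0$.

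The image $C$ of $P_0$ in $\mathbb P(W\otimes V)$ is the cone, with possibly empty vertex $\mathbb P(\Lambda_0\otimes V)$, over the Segre variety $\mathbb P^k\times\mathbb P^{n-1}$. It has dimension $b-1+k$ and degree $D=\binom{n+k-1}{k}$. The map $P_0\to C$ is an isomorphism near $\xi$. Let $\mathfrak a\subseteq\mathcal O_{C,[\kappa]}$ be the ideal of $C\cap\mathbb PK$.

Since $C$ misses $\mathbb PK'$, it meets $\mathbb P(K'+\mathbb F\kappa)$ in a finite set. So $b-1+k$ general hyperplanes through this linear space cut $C$ in a finite scheme. They generate an ideal $\mathfrak c\subseteq\mathcal O_{C,[\kappa]}$ of colength at most $D$.

We have $(\Lambda\otimes V)\cap(K'+\mathbb F\kappa)=\mathbb F\kappa$. Hence the first $b-1$ hyperplanes give local coordinates on $\mathbb P(\Lambda\otimes V)\subseteq C$, and so form part of a coordinate system on $C$. Modulo these coordinates, $\mathfrak c$ is a complete intersection in dimension $k$ of multiplicity at most $D$. Therefore
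$$\operatorname{lct}\mathfrak c\ge b-1+kD^{-1/k}.$$

Finally, $K'+\mathbb F\kappa$ has codimension $s-1$ in $K$. So $\mathfrak c\subseteq\mathfrak a+(f_1,\dots,f_{s-1})$ for some functions $f_i$ vanishing at $[\kappa]$. It follows that
$$\operatorname{lct}_\xi(P,\Sigma)\ge\operatorname{lct}\mathfrak a\ge\operatorname{lct}\mathfrak c-(s-1)\ge b-s+kD^{-1/k}.$$
This exceeds $b$ when $s^kD<k^k$, and Theorem A applies.

### 4.3. Sharpness

**Non-normality for $s=k$.** Take $M'=H$ and set $k$ entries of the first row equal to zero. By (4.1) and Lemma 2.1, $\dim M_k=k(m+n-k)-k$. The matrices in $M_k$ with zero first row form a proper closed subset of this same dimension. So the cone $M_k$ is reducible, and hence not normal.

For the other two examples let $c=1$ and $d=k+n-1$. Let $M'$ be the space of Hankel matrices $(x_{i+j})$, with coordinates $x_0,\dots,x_d$. For $1\le s\le k$, define $M$ by $x_{d-i}=0$ for $0\le i<s$. On a standard chart of $G$, the equations of $Z'$ are
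$$x_j+y_1x_{j-1}+\dots+y_kx_{j-k}=0\qquad(k\le j\le d).$$
So $y_1,\dots,y_k,x_0,\dots,x_{k-1}$ are coordinates on $Z'$. Give $y_i$ weight $i$, and give $x_0,\dots,x_{k-1}$ weight zero. By induction, every term of $x_j$ has weight at least $j-k+1$. In particular, every term of $x_{d-i}$ has weight at least $n-i$.

**Non-normality for $c=1$ and $s=k-1\ge1$.** Here $\dim Z=k+1$, and $Z$ contains the $k$-dimensional space $\{y=0\}$. Since $n>k$, we have $x_d\in(y_1,\dots,y_k)^2$, so $Z$ is singular along this space. At a general point of it the matrix has rank exactly $k$, so $Z\to M_k$ is a local isomorphism there. Hence $M_k$ is singular in codimension one.

**Failure of rational singularities.** On $J_nZ'$ impose $\operatorname{ord}y_i\ge i$ for all $i$. These are $\binom{k+1}2$ conditions. The vanishing of $x_{d-i}$ then imposes at most $i$ more. So $J_nZ$ has a nonempty subset, lying over a single point of $G$, of codimension at most $\binom{k+1}2+\binom s2$ in $J_nZ'$.

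For $s=\lceil k(k+1)/n\rceil\le k$, each of the two summands is at most $sn/2$. Thus $J_nZ$ cannot be irreducible of codimension $sn$ in $J_nZ'$. By §3, $M_k$ does not have rational singularities. ∎

## 5. Proof of Theorem C

We may assume $m\ge2$. Put $k=m-1$ and $d=m+n-2$, and write
$$R=R_{m,n}=\mathbb F[x_0,\dots,x_d]/I_m(x_{i+j}).$$
We use these facts from [CMSV, §§1–3, especially Lemma 3.4].

- $R$ is a normal domain of dimension $2k$. Its spectrum is the closure of the set of sums of $k$ points on the cone over the rational normal curve.
- If $\delta$ is the upper left $k$-minor, then $R_\delta$ is regular and $\mathfrak p=\sqrt{\delta R}$ is prime.
- $V(\mathfrak p)$ is the locus where $(x_0,\dots,x_{d-1})$ is a limit of sums of $k-1$ points on the cone over the rational normal curve of degree $d-1$.

### 5.1. Strong F-regularity

As in [CMSV, §4], let $f$ be the product of the determinants of
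$$(x_{i+j})_{0\le i,j\le\lfloor d/2\rfloor}\qquad\text{and}\qquad(x_{i+j+1})_{0\le i,j\le\lfloor (d-1)/2\rfloor}.$$
It has degree $d+1$ and lexicographic initial term $x_0\cdots x_d$. So $\phi=\operatorname{Tr}(f^{p-1}\,\cdot\,)$ is a Frobenius splitting of the polynomial ring, where $\operatorname{Tr}$ is the standard Frobenius trace.

If $\mathfrak q$ is a prime of height $h$ and $f\in\mathfrak q^{(h)}$, then $\phi(\mathfrak q)\subseteq\mathfrak q$. Indeed,
$$f^{p-1}\mathfrak q\subseteq\mathfrak q^{(h(p-1)+1)}\subseteq\mathfrak q^{[p]}.$$

A determinant vanishes to order at least the corank of its matrix. On $\operatorname{Spec}R$ both matrices have rank at most $k$. So $f$ vanishes there to order at least $d+1-2k$, which is the codimension. On $V(\mathfrak p)$, the matrix not involving $x_d$ has rank at most $k-1$. So $f$ vanishes there to order at least $d+2-2k$, again the codimension. Hence $\phi$ induces a splitting of $R$ with $\phi(\mathfrak p)\subseteq\mathfrak p$.

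Extend $\phi$ to the fraction field, and let $\varpi$ be a uniformizer of $R_{\mathfrak p}$. For $q=p^e$,
$$\phi^e(\varpi^{1-q}R_{\mathfrak p})=\varpi^{-1}\phi^e(\varpi R_{\mathfrak p})\subseteq R_{\mathfrak p}.$$
Take $q>\operatorname{ord}_{\mathfrak p}\delta$. The map $r\mapsto\phi^e(r/\delta)$ then sends $R$ into $R_{\mathfrak p}\cap R_\delta$, which equals $R$ by normality. It is an $R$-linear map $F^e_*R\to R$ sending $\delta$ to $1$. Since $R_\delta$ is regular, $R$ is strongly F-regular by [HH1, Theorem 3.3]. ∎

### 5.2. Reduction of part 2 to three rows

From now on in this section the characteristic is zero. Invert $x_0$ and write $(\sum x_i\alpha^i)^{-1}=w(\alpha)=\sum w_i\alpha^i$. Then $w_0^{\pm1},w_1,\dots,w_d$ are new coordinates. We have the classical identity
$$w(\alpha)w(\beta)\sum_{i,j\ge0}x_{i+j}\alpha^i\beta^j=\frac{\alpha w(\beta)-\beta w(\alpha)}{\alpha-\beta}=w_0-\sum_{i,j\ge1}w_{i+j}\alpha^i\beta^j.$$
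Read modulo $(\alpha^m,\beta^n)$, it shows that row and column operations turn the Hankel matrix into the block sum of $w_0$ and a Hankel matrix in $-w_2,\dots,-w_d$. Hence
$$R_{m,n}[x_0^{-1}]\cong R_{m-1,n-1}[w_0^{\pm1},w_1].$$
So if $R_{m,n}$ is a pure subring of a regular ring, then so is $R_{m-1,n-1}$. We may therefore assume $m=3$ and $n\ge5$, so that $d\ge6$.

### 5.3. Purity gives a symbol of negative degree

The use of differential operators as an obstruction to purity follows Smith [S] and Mallory [Ma].

Suppose $R\to S$ is pure, with $S$ regular. Let $E$ be the injective hull of the residue field of $R$ at the origin. Choose a maximal ideal $\mathfrak n$ of $S$ at which the socle of $E$ survives in $E\otimes S$. Then $E\to E\otimes\widehat{S_{\mathfrak n}}$ is injective, so it splits. The splitting gives an $R$-linear map
$$\sigma:\widehat{S_{\mathfrak n}}\to\operatorname{End}E=\widehat R,\qquad\sigma(1)=1.$$

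The ring $\widehat{S_{\mathfrak n}}$ is a power series ring over a field containing $\mathbb F$, and $x_0$ is nonzero in it. So it has an $\mathbb F$-linear differential operator $\partial$ with $\partial(x_0)=1$. The homogeneous component of degree $-1$ of $\sigma\partial:R\to\widehat R$ is then a nonzero differential operator on $R$. Its principal symbol is a nonzero regular function on the cotangent bundle of the smooth locus of $X=\operatorname{Spec}R$. This function has degree $-1$ for the action induced by scaling $X$.

The next proposition therefore finishes the proof of Theorem C.

**Proposition 5.1.** *Let $X\subseteq\operatorname{Sym}^d\mathbb F^2$ be the cone over the variety of secant lines of the rational normal curve, with $d\ge6$. Then $T^*X_{\rm reg}$ has no nonzero regular function of negative degree.*

*Proof.* Let $GL_2$ act on $X$ through $\operatorname{Sym}^d\otimes\det^{-1}$. Write its elements as pairs of columns $(u,v)$, with determinant $[u,v]$. The complement $X^\circ$ of the $d$-th powers in $X$ consists of two orbits. The open orbit is the image of the étale equivariant map
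$$\psi:GL_2\to X,\qquad\psi(u,v)=\frac{u^d-v^d}{[u,v]}.$$
The other orbit has dimension three and consists of the forms $\ell^{d-1}\ell'$ with $\ell,\ell'$ independent. Since $X$ is normal of dimension four, $X^\circ$ is smooth. Suppose that $T^*X^\circ$ has a nonzero regular function of negative degree.

*Step 1: restriction to the zero set of a moment map.* Let $B\subset GL_2$ be the lower triangular subgroup. A basis of its Lie algebra gives three vector fields on $X^\circ$. Their symbols $\mu_1,\mu_2,\mu_3$ have degree zero. Let $Y\subseteq T^*X^\circ$ be their common zero scheme.

The fibre of $Y$ over $x$ has dimension $1+\dim\operatorname{Stab}_B(x)$. Stabilizers on the open orbit are finite. The identity component of the $GL_2$-stabilizer of $\ell^{d-1}\ell'$ is the one-dimensional torus fixing $\ell$ and scaling $\ell'$. It lies in $B$ only when the first coordinate $\ell_1$ or $\ell_1'$ vanishes, and this happens on a surface in $X^\circ$.

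So $Y$ is a line bundle away from that surface, and its part over the surface has dimension four. Every component of $Y$ has dimension at least five. Hence $Y$ is an irreducible, generically smooth complete intersection, and in particular it is integral.

Let $\mathcal I$ be the ideal of $Y$. Our function has a nonzero leading term in some $\mathcal I^i/\mathcal I^{i+1}$. This sheaf is free over $\mathcal O_Y$ on the monomials of length $i$ in $\mu_1,\mu_2,\mu_3$. A nonzero coefficient is a regular function $\Phi$ on $Y$ of the same negative degree. By the Lie–Kolchin theorem, we may take $\Phi$ to be an eigenfunction for $B$ and for scaling of the fibres.

*Step 2: the form of $\Phi$.* The $B$-orbits in $GL_2$ are the fibres of $(u,v)\mapsto[u_1:v_1]$. So the pullback of $Y$ under $\psi$ consists of the covectors
$$\tau\,(v_1\,\mathrm du_1-u_1\,\mathrm dv_1),\qquad\tau\in\mathbb F.$$
The invariants of the unipotent radical of $B$ on this pullback form the ring $\mathbb F[u_1,v_1,[u,v]^{\pm1},\tau]$. Therefore
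$$\Phi=Q(u_1,v_1)\,[u,v]^{-j}\,\tau^q,$$
where $Q$ is a nonzero binary form of some degree $\nu\ge0$, $j\in\mathbb Z$ and $q\ge0$.

A scalar matrix $\lambda$ acts on $X$ by $\lambda^{d-2}$ and on $\tau$ by $\lambda^{-2}$. As $\Phi$ has negative degree,
$$\nu<2(j+q).\tag{5.1}$$

*Step 3: regularity along $d$ curves.* Fix $\zeta$ with $\zeta^d=1$. For $(\ell,\ell')\in SL_2$ put
$$u=\ell+\epsilon\ell',\qquad v=\zeta(\ell-\epsilon\ell'),\qquad\eta=\epsilon^2.$$
Then $[u,v]=-2\zeta\epsilon$ and
$$\psi(u,v)=-\zeta^{-1}\Bigl(d\,\ell^{d-1}\ell'+\tbinom d3\eta\,\ell^{d-3}\ell'^3+\cdots\Bigr).$$
The right side is a morphism $SL_2\times\mathbb A^1_\eta\to X^\circ$. Along $\eta=0$, the image of its differential is spanned by the four forms $\ell^{d-i}\ell'^i$ with $0\le i\le3$. So the morphism is étale there. With $r=\ell_1'/\ell_1$, we compute
$$v_1\,\mathrm du_1-u_1\,\mathrm dv_1=2\zeta\ell_1^2\,\mathrm d(\epsilon r)=\zeta\ell_1^2\bigl(2\epsilon\,\mathrm dr+r\epsilon^{-1}\mathrm d\eta\bigr).$$

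Consider the curve in $Y$ given, for $\epsilon\neq0$, by
$$\ell=(1,0),\qquad\ell'=(\epsilon^2,1),\qquad\tau=\epsilon^{-1}.$$
Its covector is $\zeta(2\,\mathrm dr+\mathrm d\eta)$. So the curve extends to $\epsilon=0$ in $T^*X^\circ$, and hence in $Y$. Along it,
$$\Phi=Q\bigl(1+\epsilon^3,\zeta(1-\epsilon^3)\bigr)\,(-2\zeta\epsilon)^{-j}\epsilon^{-q}.$$
Regularity at $\epsilon=0$ forces $3\operatorname{ord}_{[1:\zeta]}Q\ge j+q$.

Summing over the $d$ values of $\zeta$ gives $3\nu\ge d(j+q)$. By (5.1), $j+q>0$, so $3\nu\ge6(j+q)$. This contradicts (5.1). ∎

## 6. Proof of Theorem D

We use the standard facts that F-rationality localizes, lifts from the quotient of a local ring by a nonzerodivisor, descends under faithfully flat maps, and is preserved by adjoining variables (see [HH2, V]).

**Lemma 6.1.** *Let $(O,\mathfrak m)$ be the local ring of a smooth variety at a closed point. Let $N$ be an $m\times n$ matrix over $\mathfrak m$, with linear part $N_1$. If $I_m(N_1)$ has height $n-m+1$ and $\operatorname{gr}O/I_m(N_1)$ is F-rational, then $O/I_m(N)$ is F-rational.*

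*Proof.* Localize $O[t,\mathfrak mt^{-1}]/I_m(t^{-1}N)$ at $(t,\mathfrak mt^{-1})$. By the height hypothesis, this ring is Cohen–Macaulay and $t$ is a nonzerodivisor. Its quotient by $t$ is F-rational, so it is F-rational. Its localization at $(\mathfrak mt^{-1})$ is faithfully flat over $O/I_m(N)$. ∎

Let $S=\operatorname{Sym}U$ and $R=S/I$, where $I$ is the ideal of maximal minors. We argue by induction on $m$, the case $m=1$ being trivial. We may assume that the entries span $U$.

At a nonzero point of $\operatorname{Spec}R$ the matrix has some rank $i\ge1$. Locally it reduces to an $(m-i)\times(n-i)$ Schur complement. The linear part of this complement is a submatrix of the original matrix, after a change of bases. Both hypotheses of the theorem pass to this submatrix. By Lemma 6.1, $R$ is F-rational away from the origin.

The ring $R$ is Cohen–Macaulay. Since $\dim U\ge m+n-1$, the Eagon–Northcott resolution gives $a(R)=n-\dim U<0$. By the Fedder–Watanabe criterion [FW], a graded Cohen–Macaulay ring with negative $a$-invariant that is F-rational away from the origin is F-rational as soon as it is F-injective. It remains to prove F-injectivity.

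**Case 1.** A flag at a smooth point of the variety gives a valuation with residue field $\mathbb F$. Choose the bases $a_i$ and $b_j$, and a basis $x_1,x_2,\dots$ of $U$, each with strictly increasing values. Then $a_ib_j$ is a nonzero multiple of some $x_{e(i,j)}$ plus later variables, and $e(i,j)$ is strictly increasing in each argument.

In the lexicographic order, the minor on columns $j_1<\dots<j_m$ has the squarefree initial monomial $\prod_i x_{e(i,j_i)}$. Let $J$ be the ideal of these monomials.

Given a set of at most $n-m$ variables, walk through the matrix from $(1,1)$. If $x_{e(i,j)}$ is in the set, move to $(i,j+1)$. Otherwise select it and move to $(i+1,j+1)$. Since $e$ increases along the walk, there are at most $n-m$ moves of the first kind. So we select a generator of $J$ avoiding the set. Hence $\operatorname{ht}J\ge n-m+1$.

For the generic matrix, the ideal of maximal minors and its diagonal initial ideal are both perfect of height $n-m+1$ [BCRV]. The ideals $I$ and $J$ are linear specializations of these, of the same height. So the free resolutions specialize, and $I$ and $J$ have the same Hilbert series. Thus $\operatorname{in}I=J$ is squarefree and Cohen–Macaulay. This implies that $R$ is F-injective [CH].

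**Case 2.** On $\mathbb P^{m-1}$ the columns give maps $f_j:\mathcal O(-1)\to U\otimes\mathcal O$ that are everywhere independent. Their cokernel $\mathcal F$ is a vector bundle of some rank $r$, with determinant $\mathcal O(n)$. We have $Z=\operatorname{Spec}\operatorname{Sym}\mathcal F$, so
$$\omega_R=H^0(Z,\omega_Z)=\bigoplus_{j\ge0}H^0\bigl(\operatorname{Sym}^j\mathcal F\otimes\mathcal O(n-m)\bigr).$$
By the Eagon–Northcott resolution, the summand $j=0$ generates $\omega_R$. So it suffices to show that the Frobenius trace maps onto this summand. There the trace is the composite
$$H^0\bigl(\operatorname{Sym}^{r(p-1)}\mathcal F\otimes\mathcal O(n-m)\bigr)\to H^0(\mathcal O(np-m))\to H^0(\mathcal O(n-m)).$$
The second map is the trace on $\mathbb P^{m-1}$, which is onto. The first is induced by $\operatorname{Sym}^{r(p-1)}\mathcal F\to(\det\mathcal F)^{p-1}$, the reduction modulo $p$-th powers.

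Let $\bar S$ be $S$ modulo the $p$-th powers of the variables. Then $(\det\mathcal F)^{p-1}$ is the part of degree $r(p-1)$ of $(\bar S\otimes\mathcal O)/(f_1,\dots,f_n)$. Locally the $f_j$ are part of a basis of $U\otimes\mathcal O$. So this quotient is resolved by the tensor product $C_\bullet$ of the $n$ periodic complexes with differentials $f_j,f_j^{p-1},f_j,\dots$.

The term $C_i$ is a sum of line bundles $\mathcal O(-i-(p-2)h)$ with $0\le h\le i/2$. By hypothesis $H^{m-1}(C_{m-1}(n-m))=0$, and therefore $H^i(C_i(n-m))=0$ for all $i\ge1$. Hence $\bar S_{r(p-1)}\otimes H^0(\mathcal O(n-m))$ maps onto $H^0(\mathcal O(np-m))$. So the first map is onto, and $R$ is F-injective.

**Brill–Noether loci.** Near a line bundle $L$, the locus $W_d\subset\operatorname{Pic}^d$ is defined by the maximal minors of an $h^0(L)\times h^1(L)$ matrix vanishing at $L$. Its linear part is the multiplication map $H^0(L)\otimes H^0(\omega\otimes L^{-1})\to H^0(\omega)$ [K]. Case 1 and Lemma 6.1 now apply. ∎
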